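\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\def\eps{\varepsilon}
\newcommand{\nd}{\overline{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\title{A short proof of the degree sequence Hajnal--Szemer\'edi and Alon--Yuster theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect $H$-packing in a graph $G$ is a family of copies of $H$ whose vertex sets partition $V(G)$.
Treglown showed that a P\'osa-type degree sequence condition forces such a packing. His theorem extends the
Alon--Yuster theorem and gives an asymptotic degree sequence version of the Hajnal--Szemer\'edi theorem.
We give a short, elementary proof of it for every graph $H$. The proof needs no regularity lemma, no absorbing set
and no construction of an almost perfect packing. An edge-maximal counterexample already has a packing that misses
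only $|H|$ vertices, and we complete this packing by rearranging a bounded number of its members.
Treglown's result on transitive tournament packings then follows by a known reduction.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Packings of cliques}
Let $G$ and $H$ be graphs. A family of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-packing}, and it is
\emph{perfect} when no vertex of $G$ is left uncovered. Hajnal and Szemer\'edi~\cite{hs} proved that an $n$-vertex graph
has a perfect $K_r$-packing whenever $r$ divides $n$ and the minimum degree is at least $(1-1/r)n$. Shorter proofs were
found by Kierstead and Kostochka~\cite{kk} and by DeBiasio~\cite{deb}.

Balogh, Kostochka and Treglown~\cite{bkt} conjectured that up to $n/r$ vertices may be allowed smaller degree.
Specifically, it should be enough for the degree sequence $d_1\le\dots\le d_n$ to satisfy $d_i\ge (r-2)n/r+i$ for
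$i<n/r$ and $d_{n/r+1}\ge (r-1)n/r$. The case $r=2$ follows from a theorem of Chv\'atal~\cite{ch}, and Li and
Zhang~\cite{lz} recently settled the case $r=3$. For general $r$, Treglown~\cite[Theorem~1.3]{tre} proved the conjecture
up to an error of $o(n)$ in the degrees.

\subsection{Packings of arbitrary graphs}
Treglown's result on cliques is the case $H=K_r$ of the following theorem. It also contains the theorem of Alon and
Yuster~\cite{ay}, which draws the same conclusion from the assumption $\delta(G)\ge(1-1/r+\gamma)n$.

\begin{thm}[Treglown~{\cite[Theorem~1.5]{tre}}]\label{main}
For every $\gamma>0$ and every graph $H$ of chromatic number $r$ there is an $n_0$ with the following property.
Let $n\ge n_0$ be a multiple of $|H|$, and let $G$ be an $n$-vertex graph whose degrees $d_1\le\dots\le d_n$ satisfy
\begin{equation}\label{ds}
d_i\ge (r-2)n/r+i+\gamma n\qquad\text{whenever } 1\le i<n/r.
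\end{equation}
Then $G$ has a perfect $H$-packing.
\end{thm}

The proof in~\cite{tre} has two halves. One builds an almost perfect packing, using the Regularity lemma and repeated
blow-ups of the reduced graph. The other builds an absorbing set, using a count of connecting structures, the Regularity
lemma again, and a lemma of Lo and Markstr\"om~\cite{lm}. Refinements and generalisations were later obtained by Hyde and
Treglown~\cite{ht}, by Hurley, Joos and Lang~\cite{hjl} and by Lang and Sanhueza-Matamala~\cite{ls}, all through the
regularity method. Lang~\cite{lang} has proved, without regularity, a general theorem that reduces packing problems of
this kind to conditions on space, divisibility and covering.

Our aim is to give a short proof of Theorem~\ref{main} that relies on none of these results, and not on the
Hajnal--Szemer\'edi theorem either. We quote only linear programming duality and Hoeffding's inequality.

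The idea is as follows. In an edge-maximal counterexample some $H$-packing covers everything except a set $X$ of $|H|$
vertices. A bounded random sample of the \emph{members of this packing} inherits the degree sequence condition. A
theorem of Erd\H os then provides a blow-up of such a sample which is again made up of whole members of the packing.
We may therefore repack the blow-up without disturbing anything else, and it remains only to pack it together with $X$.
This takes two short counting arguments.

Several ingredients come from earlier work. Edge-maximal counterexamples are classical, see for instance~\cite{ch}.
Induction on edges is combined with chains of vertex moves in~\cite{kk}, and Li and Zhang~\cite{lz} use a maximal
counterexample and chains of exchanges for triangles. Counting the vertices of a packing that a given vertex can replace
is a step in~\cite[Section~6]{tre}. The use of random samples and Erd\H os's theorem as a substitute for regularity is
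taken from Lang~\cite{lang}, whose method is the closest to ours. Duality is a standard route to fractional packings,
see for instance~\cite{ms}. What appears to be new is sampling from the packing supplied by maximality, which makes both
halves of the original proof unnecessary, together with the short arguments in Section~\ref{secpack}.

\subsection{Packings in directed graphs}
Our digraphs have no loops and at most one edge in each direction between two vertices. The \emph{dominant degree} of a
vertex $x$ is $d^*(x):=\max\{d^+(x),d^-(x)\}$, and $T_r$ is the transitive tournament of order $r$. We also recover the
remaining main result of~\cite{tre}.

\begin{thm}[Treglown~{\cite[Theorem~1.6]{tre}}]\label{directed}
For every $\gamma>0$ and $r\in\mathbb N$ there is an $n_0$ with the following property. Let $n\ge n_0$ be a multiple of
$r$, and let $D$ be an $n$-vertex digraph whose dominant degrees, listed as $d_1\le\dots\le d_n$, satisfy~\eqref{ds}.
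Then $D$ has a perfect $T_r$-packing.
\end{thm}

We deduce this from Theorem~\ref{main} by a reduction of Chang, DeBiasio, Kierstead, Wei and Yan~\cite{cdkwy}, which
they trace to Aboulker, Oijid, Petit, Rocton and Simon~\cite{aoprs}.

\subsection{Organisation of the paper}
Section~\ref{secnot} contains notation and three standard tools. In Section~\ref{secder} we state two auxiliary lemmas
and derive Theorems~\ref{main} and~\ref{directed}. The two lemmas are proved in Sections~\ref{secpack} and~\ref{secfind}.

\section{Notation and preliminaries}\label{secnot}
\subsection{Notation and templates}
Both theorems are trivial for $r=1$. From now on we fix a graph $H$ with $h$ vertices and chromatic number $r\ge2$.
We write $[s]:=\{1,\dots,s\}$ and identify a clique with its vertex set. A set of vertices \emph{spans} a graph if it is
the vertex set of a copy of that graph, not necessarily induced.

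Let $K_r^h$ be the complete $r$-partite graph with $h$ vertices in each class. It has a perfect $H$-packing: fix a
proper $r$-colouring of $H$ and place one copy of $H$ for each of the $r$ cyclic shifts of the colours.

Consider a graph $F$ with a partition $V(F)=X\cup S$, where $|X|=h$ and $S\neq\emptyset$. Put
\[
k:=|S|/r\qquad\text{and}\qquad \nd(x):=|S\setminus N_F(x)|\quad\text{for }x\in V(F).
\]
So a vertex of $S$ counts as one of its own non-neighbours, and $k$ need not be an integer. We call $F$, with this
partition, a \emph{template} if
\begin{itemize}
\item[(T1)] every non-empty $Z\subseteq S$ contains a vertex $x$ with $\nd(x)<\max\{k,\,2k-|Z|\}$;
\item[(T2)] $\nd(x)<2k$ for every $x\in X$.
\end{itemize}
The \emph{blow-up} $F(m)$ is defined as follows. Each $v\in S$ is replaced by a \emph{cluster} $V_v$ of $m$ vertices,
while $V_x:=\{x\}$ for $x\in X$. All edges between $V_u$ and $V_v$ are present whenever $uv\in E(F)$.

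\subsection{Standard tools}
The first tool is linear programming duality with complementary slackness; see~\cite[Chapter~7]{sch}.

\begin{fact}\label{lp}
Let $M$ be a rational matrix and let $b,c$ be rational vectors. Suppose that the problem of minimising $c^T\phi$ subject
to $M\phi=b$ and $\phi\ge0$ is feasible and bounded. Then it has a rational optimal solution $\phi$. Moreover, there is a
real vector $w$ with $M^Tw\le c$ and $b^Tw=c^T\phi$, and $(M^Tw)_j=c_j$ whenever $\phi_j>0$.
\end{fact}

\begin{fact}[Hoeffding~\cite{hoe}]\label{hoef}
Let $\eps>0$. A sum of at most $s$ independent random variables with values in $[0,1]$ exceeds its mean by more than
$\eps s$ with probability at most $e^{-2\eps^2s}$.
\end{fact}

The third is Erd\H os's theorem on complete partite hypergraphs. We recall the usual proof of the form we need.

\begin{fact}[Erd\H os~\cite{erd}]\label{box}
Let $s,m\in\mathbb N$ and $\alpha>0$, and let $U$ be a set whose size $N$ is sufficiently large in terms of
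$s,m,\alpha$. Then every $\mathcal E\subseteq U^s$ with $|\mathcal E|\ge\alpha N^s$ contains a product
$U_1\times\dots\times U_s$ with $|U_1|=\dots=|U_s|=m$.
\end{fact}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. By convexity there are at least $\alpha^mN^{s-1+m}$ choices of
$e\in U^{s-1}$ and $u_1,\dots,u_m\in U$ such that $(e,u_i)\in\mathcal E$ for all $i$. At most $m^2N^{s-2+m}$ of them have
two equal $u_i$. So for some $m$-set $U_s$ at least $\alpha^mN^{s-1}/2$ tuples $e$ satisfy
$\{e\}\times U_s\subseteq\mathcal E$. Apply the induction hypothesis to these tuples.
\end{proof}

\section{Deriving Theorems~\ref{main} and~\ref{directed}}\label{secder}
\subsection{The auxiliary results for Theorem~\ref{main}}
The first lemma says that suitable blow-ups of a template can be packed.

\begin{lemma}\label{pack}
For every template $F$ there is an $m_F\in\mathbb N$ such that $F(m)$ has a perfect $H$-packing for every positive
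multiple $m$ of $m_F$.
\end{lemma}

The second finds a blow-up of a template that respects a given partition of the host graph.

\begin{lemma}\label{find}
For every $\gamma>0$ there is an $s\in\mathbb N$ such that the following holds for every $m\in\mathbb N$ and every $n$
that is sufficiently large in terms of $\gamma,H,m$. Let $G$ be an $n$-vertex graph satisfying~\eqref{ds}, let
$\mathcal P$ be a partition of $V(G)$ into sets of size $h$, and let $X\in\mathcal P$. Then there is a template $F$ on
$(s+1)h$ vertices such that the union of $X$ and some $sm$ other members of $\mathcal P$ spans $F(m)$ in $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $s$ from Lemma~\ref{find}. Up to isomorphism there are finitely many templates $F$ on $(s+1)h$ vertices. Let $m$ be
a common multiple of the corresponding numbers $m_F$, and let $n$ be a multiple of $h$ that is large enough for
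Lemma~\ref{find}.

Suppose that some $n$-vertex graph satisfies~\eqref{ds} and has no perfect $H$-packing. Choose such a graph $G$ with as
many edges as possible. As $G$ is not complete, it has a non-edge $e$. The graph $G+e$ also satisfies~\eqref{ds}, so it has
a perfect $H$-packing. Let $\mathcal P$ consist of the vertex sets of the copies in this packing, and let
$X\in\mathcal P$ belong to the copy that uses $e$. Every member of $\mathcal P$ other than $X$ spans $H$ in $G$.

By Lemmas~\ref{find} and~\ref{pack}, there is a union $W$ of members of $\mathcal P$, one of which is $X$, such that $G[W]$
has a perfect $H$-packing. The members of $\mathcal P$ outside $W$ extend this to a perfect $H$-packing of $G$, a
contradiction.
\end{proof}

\subsection{The reduction for Theorem~\ref{directed}}
The following argument is the reduction from~\cite{aoprs,cdkwy}, phrased in terms of vertex orderings.

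\begin{proof}[Proof of Theorem~\ref{directed}]
Order $V(D)$ so that as many edges as possible point forwards. Let $G$ be the graph formed by the forward edges, with
their directions ignored. Moving a vertex $x$ to the start of the order changes the number of forward edges by
$d^+_D(x)-d_G(x)$, and moving it to the end changes this number by $d^-_D(x)-d_G(x)$. Hence $d_G(x)\ge d^*_D(x)$ for all
$x$, and so $G$ satisfies~\eqref{ds}. By Theorem~\ref{main}, $G$ has a perfect $K_r$-packing. Each of its cliques spans
$T_r$ in $D$.
\end{proof}

\section{Perfect packings in blow-ups of templates}\label{secpack}
\subsection{Outline of the proof of Lemma~\ref{pack}}
Fix a template $F$, with $X$, $S$, $k$ and $\nd$ as in Section~\ref{secnot}, and write $N(x):=N_F(x)$. We first find a
perfect fractional $K_r$-packing of $F[S]$. This divides $F(m)-X$ into copies of $K_r^h$. A vertex of $X$ can then take
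the place of a vertex in one of these copies, the displaced vertex can do the same in another copy, and so on. We show
that all $h$ of these chains can be steered into the clusters of a single $r$-clique, where the last displaced vertices
form one more copy of $H$.

\subsection{Tools for the proof of Lemma~\ref{pack}}
Let $\mathcal C$ be the set of non-empty cliques of $F[S]$ with at most $r$ vertices. A \emph{fractional partition} is a
function $\phi\colon\mathcal C\to[0,\infty)$ with $\sum_{K\ni v}\phi(K)=1$ for every $v\in S$. Its \emph{support} is the
set of cliques $K$ with $\phi(K)>0$. By double counting, every fractional partition satisfies
\begin{equation}\label{count}
\sum_{K}\phi(K)\,|K\cap Z|=|Z|\qquad\text{and}\qquad\sum_K\phi(K)\,|K\setminus N(x)|=\nd(x)
\end{equation}
for all $Z\subseteq S$ and $x\in V(F)$.

\begin{lemma}\label{frac}
There is a rational fractional partition whose support consists of cliques with exactly $r$ vertices.
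\end{lemma}

\begin{proof}
Giving weight $1$ to each singleton and $0$ to all other cliques defines a fractional partition. So by Fact~\ref{lp},
some rational fractional partition $\phi$ minimises $\ell:=\sum_K\phi(K)$. Furthermore, there is a function
$w\colon S\to\mathbb R$ such that, writing $w(Y):=\sum_{v\in Y}w(v)$, we have $w(S)=\ell$ and $w(K)\le1$ for all
$K\in\mathcal C$, with equality on the support of $\phi$. Since $\sum_K\phi(K)|K|=|S|=rk$, it is enough to prove that
$\ell\le k$.

Suppose that $\ell>k$. Then $\mu:=\max_{v\in S}w(v)>1/r$. Put $Z:=\{v\in S: w(v)=\mu\}$, and consider any $x\in Z$ and any
$K$ in the support of $\phi$.
\begin{itemize}
\item We have $K\not\subseteq N(x)$. Otherwise we could add $x$ to $K$ if $|K|<r$, or replace a lightest vertex of $K$ by
$x$ if $|K|=r$. Either way we would get a clique $K'\in\mathcal C$ with $w(K')>1$.
\item If $K\setminus N(x)=\{y\}$ then $y\in Z$. Indeed, $(K\setminus\{y\})\cup\{x\}\in\mathcal C$, so
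$1-w(y)+\mu\le1$.
\end{itemize}
Thus $|K\setminus N(x)|\ge\max\{1,\,2-|K\cap Z|\}$. By~\eqref{count}, every $x\in Z$ has
$\nd(x)\ge\max\{\ell,\,2\ell-|Z|\}$. As $\ell>k$, this contradicts (T1).
\end{proof}

Fix $\phi$ as in Lemma~\ref{frac} and let $\mathcal K$ be its support. Note that $\sum_{K\in\mathcal K}\phi(K)=k$. For
$x\in V(F)$ and $y\in S$, write $x\to y$ if some $K\in\mathcal K$ satisfies $y\in K$ and
$K\setminus\{y\}\subseteq N(x)$. We call such a $K$ a \emph{witness} for $x\to y$.

\begin{lemma}\label{sink}
There is a clique $K^*\in\mathcal K$ such that, for all $x\in X$ and $y\in K^*$, there is a sequence
$x=y_0\to y_1\to\dots\to y_p=y$ with $p\le|S|$.
\end{lemma}

\begin{proof}
Call a non-empty set $Z\subseteq S$ \emph{closed} if $x\in Z$ and $x\to y$ imply $y\in Z$. For example, $S$ is closed.
Let $Z$ be closed, and let $x\in Z$ and $K\in\mathcal K$. If $K\subseteq N(x)$ then $K\subseteq Z$, and if
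$K\setminus N(x)=\{y\}$ then $y\in Z$. Since $r\ge2$, it follows that $|K\setminus N(x)|\ge2-|K\cap Z|$ in all cases.
So~\eqref{count} gives $\nd(x)\ge2k-|Z|$ for every $x\in Z$. Comparing this with (T1), we see that
\begin{equation}\label{big}
\text{every closed set contains a vertex $x$ with $\nd(x)<k$.}
\end{equation}

Now let $Z$ and $Z'$ be closed, and choose $x\in Z$ and $x'\in Z'$ as in~\eqref{big}. As $\nd(x)+\nd(x')<2k$, it follows
from~\eqref{count} that some $K\in\mathcal K$ has $|K\setminus N(x)|+|K\setminus N(x')|\le1$. Then some $y\in K$ satisfies
both $x\to y$ and $x'\to y$. Hence $Z\cap Z'$ is non-empty, and therefore closed. Consequently, a closed set $Z^*$ of
minimum size lies in every closed set.

By~\eqref{big} and~\eqref{count}, there are $z\in Z^*$ and $K^*\in\mathcal K$ with $K^*\subseteq N(z)$. Thus
$K^*\subseteq Z^*$.

Finally, let $x\in X$. By (T2) and~\eqref{count}, some $K\in\mathcal K$ has $|K\setminus N(x)|\le1$. So the set of vertices
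of $S$ that can be reached from $x$ along arrows is non-empty. This set is closed, so it contains $K^*$. A shortest
sequence from $x$ to a given $y\in K^*$ has at most $|S|$ arrows.
\end{proof}

\subsection{Proof of Lemma~\ref{pack}}
Choose $m_F$ so that, for every $K\in\mathcal K$, the number $m_F\phi(K)/h$ is an integer and is at least $h|S|$. Let $m$ be
a positive multiple of $m_F$. A \emph{block of type $K$} is a set consisting of $h$ vertices from $V_v$ for each $v\in K$.
Every block spans $K_r^h$ in $F(m)$. Since $\sum_{K\ni v}m\phi(K)=m$ for all $v\in S$, we can partition
$\bigcup_{v\in S}V_v$ into blocks so that exactly $m\phi(K)/h$ of them have type $K$, for each $K\in\mathcal K$. Call a
vertex \emph{free} if it lies in no block. At present the free vertices are those of $X$.

Take $K^*$ from Lemma~\ref{sink}. Identify $V(H)$ with $X$ in any way, and fix a proper colouring $c\colon X\to K^*$ of
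$H$. For each $x\in X$ in turn, take a sequence $x=y_0\to\dots\to y_p=c(x)$ with $p\le|S|$, and carry out the following
step for $j=1,\dots,p$, starting with $u_0:=x$.

We are given a free vertex $u_{j-1}\in V_{y_{j-1}}$. Let $K$ be a witness for $y_{j-1}\to y_j$. Choose a block $B$ of type
$K$ that has not yet been altered, and a vertex $u_j\in B\cap V_{y_j}$. Alter $B$ by putting $u_{j-1}$ in the place of
$u_j$, so that $u_j$ becomes free. The vertex $u_{j-1}$ is adjacent to all of $V_v$ for each $v\in K\setminus\{y_j\}$, so the
altered block still spans $K_r^h$. There are at most $h|S|$ steps in total, so an unaltered block of the required type is
always available.

At the end there are exactly $h$ free vertices, one for each $x\in X$, and the one for $x$ lies in $V_{c(x)}$. As $c$ is a
proper colouring of $H$ and $K^*$ is a clique, these vertices span $H$. The remaining vertices are partitioned into sets
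that span $K_r^h$, and each of these has a perfect $H$-packing. \qed

\section{Finding a blow-up of a template}\label{secfind}
In this section we prove Lemma~\ref{find}. We show that $X$ and $s$ random members of $\mathcal P$ are likely to carry a
template, and then apply Fact~\ref{box} to the most frequent one.

\begin{proof}[Proof of Lemma~\ref{find}]
Set $\eps:=\gamma/6$, and choose an integer $s\ge1/\eps$ with $2(s+1)he^{-2\eps^2s}\le1/4$. Let $n$ be large and put
$N:=|\mathcal P|=n/h$. List the vertices of $G$ as $v_1,\dots,v_n$ so that $d_G(v_i)=d_i$. For $v=v_i$ define
\[
A(v):=V(G)\setminus N_G(v)\qquad\text{and}\qquad I(v):=\{v_1,\dots,v_i\}.
\]
Then
\begin{equation}\label{global}
|A(v)|\le\max\{n/r,\ 2n/r-|I(v)|\}-\gamma n+1\qquad\text{for all }v\in V(G).
\end{equation}
Indeed, for $i<n/r$ this follows directly from~\eqref{ds}, and for $i\ge n/r$ it follows by applying~\eqref{ds} to
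$d_{\lceil n/r\rceil-1}\le d_i$.

Choose $Q_1,\dots,Q_s\in\mathcal P$ independently and uniformly at random, and put $Q_0:=X$ and
$S:=Q_1\cup\dots\cup Q_s$. Call $(Q_1,\dots,Q_s)$ \emph{typical} if $Q_0,\dots,Q_s$ are distinct and
\begin{equation}\label{sample}
|S\cap Y|\le(|Y|/n+2\eps)sh\qquad\text{for all }v\in X\cup S\text{ and }Y\in\{A(v),I(v)\}.
\end{equation}
To estimate the probability of~\eqref{sample}, fix $0\le i\le s$ and condition on $Q_i$. Let $Y$ be one of the at most
$2h$ sets $A(v)$, $I(v)$ with $v\in Q_i$. The variables $|Q_j\cap Y|/h$ with $j\in[s]\setminus\{i\}$ are independent, lie in
$[0,1]$ and have mean $|Y|/n$. The set $Q_i$ itself contributes at most $h\le\eps sh$ to $|S\cap Y|$. So by
Fact~\ref{hoef}, the inequality in~\eqref{sample} fails for $Y$ with probability at most $e^{-2\eps^2s}$. By the choice of
$s$, condition~\eqref{sample} fails with probability at most $1/4$. Two of $Q_0,\dots,Q_s$ coincide with probability at most
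$\binom{s+1}{2}/N\le1/4$. Hence at least $N^s/2$ tuples are typical.

Given a typical tuple, obtain $F$ from $G[X\cup S]$ by deleting the edges inside each of $Q_0,\dots,Q_s$. We claim that $F$
is a template. Here $k=sh/r$. For every $v\in X\cup S$ we have
\begin{align*}
\nd(v)&\le|S\cap A(v)|+h\le(|A(v)|/n+3\eps)sh &&\text{by~\eqref{sample}}\\
&\le\max\{k,\ 2k-sh|I(v)|/n\}+(3\eps-\gamma+1/n)sh &&\text{by~\eqref{global}}\\
&\le\max\{k,\ 2k-|S\cap I(v)|\}+(5\eps-\gamma+1/n)sh &&\text{by~\eqref{sample}}\\
&<\max\{k,\ 2k-|S\cap I(v)|\}.
\end{align*}
For $v\in X$ this gives (T2). If $Z\subseteq S$ is non-empty and $v$ is its last vertex in the list $v_1,\dots,v_n$, then
$Z\subseteq S\cap I(v)$. This gives (T1) and proves the claim.

Number the vertices of each member of $\mathcal P$ from $1$ to $h$, once and for all. By identifying the $a$th vertex of
$Q_j$ with $(j,a)$, we view the template of each typical tuple as a graph on $\{0,\dots,s\}\times[h]$. There are at most
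$C:=2^{(s+1)^2h^2}$ such graphs, so at least $N^s/(2C)$ typical tuples give the same template $F$. By Fact~\ref{box}, there
are families $\mathcal U_1,\dots,\mathcal U_s\subseteq\mathcal P$, each of size $m$, such that every tuple in
$\mathcal U_1\times\dots\times\mathcal U_s$ is typical and gives $F$. Put $\mathcal U_0:=\{X\}$. The families
$\mathcal U_0,\dots,\mathcal U_s$ are pairwise disjoint, because $Q_0,\dots,Q_s$ are distinct for every typical tuple.

Let $V_{(j,a)}$ consist of the $a$th vertices of the members of $\mathcal U_j$. These sets partition the union of $X$ and
the $sm$ members of $\mathcal U_1\cup\dots\cup\mathcal U_s$. Suppose that $(i,a)$ and $(j,b)$ are adjacent in $F$. Then
$i\ne j$, so any $Q\in\mathcal U_i$ and $Q'\in\mathcal U_j$ occur together in some tuple of
$\mathcal U_0\times\dots\times\mathcal U_s$. This tuple gives $F$, so the $a$th vertex of $Q$ is adjacent in $G$ to the
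$b$th vertex of $Q'$. Thus $G$ contains all edges between $V_{(i,a)}$ and $V_{(j,b)}$, and the union spans $F(m)$.
\end{proof}

\end{document}
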